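\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbf F}
\newcommand{\Fb}{\overline{\mathbf F}}
\newcommand{\A}{\mathbf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[Sharp sum-product estimates for polynomials]{Sharp sum-product estimates for polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $P\in\F_q[x,y]$ and $A\subset\F_q$, let $P(A)$ be the set of values of $P$ on $A\times A$. We prove that every non-degenerate $P$ of bounded degree satisfies
$$|A+A|\,|P(A)|\gg\min\{|A|^4/q,\ q|A|\}.$$
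This improves a theorem of Vu, holds in every characteristic, and is best possible for $|A|\ge q^{2/3}$. Over prime fields we pass below this threshold: $\max\{|A+A|,|P(A)|\}\gg\sqrt{p|A|}$ as soon as $|A|\ge p^{75/113}$. For $P=xy$, this extends the range of Garaev's optimal sum-product estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$. For $A\subset \F_q$ and $P\in\F_q[x,y]$, write $P(A):=\{P(a,b)\mid a,b\in A\}$. The sum-product phenomenon, discovered in \cite{ESz} and brought to finite fields in \cite{BKT}, is the case $P=xy$ of the following principle.

\vskip2mm
\centerline{\it The sets $A+A$ and $P(A)$ cannot both be small. $(\ast)$}
\vskip2mm

Vu \cite{Vu} established $(\ast)$ for large sets, provided that $P$ is not a polynomial in a linear form. His estimate, for $P$ of degree $k$, is
\begin{equation}\label{eq:vu}
\max\{|A+A|,|P(A)|\}\gg |A|\min\Big\{\Big(\frac{|A|^2}{k^4q}\Big)^{1/4},\Big(\frac q{k|A|}\Big)^{1/3}\Big\}.
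\end{equation}
For $P=xy$, Garaev \cite{Garaev} (see \cite{Sol} for general $q$) obtained the stronger bound $\min\{|A|^2/\sqrt q,\sqrt{q|A|}\}$. When $|A|\ge q^{2/3}$ it reads
\begin{equation}\label{eq:opt}
\max\{|A+A|,|P(A)|\}\gg\sqrt{q|A|},
\end{equation}
and he showed that this is optimal. Bounds of the same strength are known for certain polynomials with separated variables \cite{Sol,HLS}. Other classes of polynomials are treated in \cite{BT,KMPV,Tao}. As far as we know, \eqref{eq:vu} has remained the best estimate which applies to all $P$.

Over prime fields, the Szemer\'edi--Trotter theorem was recently proved by Lewko \cite{Lewko} and by Miao and Xie \cite{MX}, and extended to curves by Le Quang-Ham \cite{Le}. It gives the lower bound $|A|^{52/41-o(1)}$ for $P=xy$ and $|A|\le p^{41/71}$ \cite{Lewko}, and $\min\{|A|^{5/4},\sqrt{p|A|}\}$ for $P=f(x)+f(y)$ \cite{Le}. Yao Zhi \cite{Yao2} obtained $|A|^{49/38-o(1)}(1+|A|^2/p)^{-3/38}$ for $|A|\le p^{2/3}$ and polynomials such as $x(y+1)$ and $x+y^2$. All of these miss \eqref{eq:opt} by a power of $p$ once $|A|\le p^{2/3-\varepsilon}$.

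In this paper we extend Garaev's bound to every polynomial for which it can hold, and we show that over prime fields \eqref{eq:opt} persists below $p^{2/3}$. We first note that in small characteristic there are more obstructions than linear forms.

\vskip2mm
{\bf Example.} Let $q=2^n$ and $P=x^2+y$. Let $A$ be the $\F_2$-span of the first $j$ elements of a normal basis $\omega,\omega^2,\omega^4,\dots$. Then $A+A=A$ and $|P(A)|\le2|A|$. So \eqref{eq:vu} requires an assumption such as $p>k$.

\begin{definition}
A polynomial $P\in\F_q[x,y]$ is {\it degenerate} if $P=Q(L)$, where $Q\in\F_q[z]$ and $L$ is {\it additive}, that is, an $\F_q$-linear combination of the monomials $x^{p^i}$, $y^{p^i}$ ($i\ge0$).
\end{definition}

When $p>\deg P$, this agrees with the definition in \cite{Vu}.

\begin{theorem}\label{thm:1}
Let $P\in\F_q[x,y]$ be non-degenerate of degree $k$. Put $\kappa=k$ if $p>k$ and $\kappa=k^3$ otherwise. Then, with an absolute constant $\delta>0$, every $A\subset\F_q$ satisfies
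$$|A+A|\,|P(A)|\ge\delta\min\Big\{\frac{|A|^4}{k^4q},\frac{q|A|}{\kappa}\Big\}.$$
\end{theorem}

In particular, for $p>k$, both exponents $1/4$ and $1/3$ in \eqref{eq:vu} can be replaced by $1/2$.

\begin{remark}
For fixed $k$ and $|A|\ge q^{2/3}$, the theorem is sharp for every $P$, as one sees from any set with $|A+A|=O(|A|)$. For $p>k$ and $|A|\ge kq^{2/3}$ it gives $\max\{|A+A|,|P(A)|\}\gg\sqrt{q|A|/k}$, and a variant of Garaev's construction shows that this is sharp in $k$ as well. Take $q=p$, $d\mid p-1$, $P=(xy)^d$, a primitive root $g$ and $M\le(p-1)/d$. There are $dM$ elements $x$ with $x^d\in\{g^d,\dots,g^{Md}\}$, so some interval of length $M$ contains a set $A$ of $\lceil dM^2/p\rceil$ of them. Both $A+A$ and $P(A)$ have at most $2M$ elements.
\end{remark}

One would like \eqref{eq:opt} to hold in the whole range $|A|\ge q^{1/2+\varepsilon}$ in which \eqref{eq:vu} gives a power saving. For general $q$, this is false.

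\vskip2mm
{\bf Example.} Let $q=q_0^3$, $\omega\in\F_q\setminus\F_{q_0}$, $B\subset\F_{q_0}$ and $A=\F_{q_0}^*\cdot(\omega+B)$. Then $|A+A|\le q^{2/3}$ and $|A\cdot A|\le(q_0-1)|B|^2\le2|A|^2q^{-1/3}$. Thus \eqref{eq:opt} fails for $q^{1/2}\le|A|=o(q^{5/9})$. Moreover $|A+A||A\cdot A|=o(q|A|)$ whenever $|A|=o(q^{2/3})$, so the threshold $q^{2/3}$ in Theorem \ref{thm:1} cannot be lowered.
\vskip2mm

For prime fields we can go further.

\begin{theorem}\label{thm:2}
For each $k$ there is $\delta_k>0$ such that, for every prime $p$, every non-degenerate $P\in\F_p[x,y]$ of degree $k$ and every $A\subset\F_p$,
$$\max\{|A+A|,|P(A)|\}\ge\delta_k\min\big\{|A|^{\frac54+\frac1{300}},\sqrt{p|A|}\big\}.$$
In particular, \eqref{eq:opt} holds for $|A|\ge p^{75/113}=p^{2/3-1/339}$.
\end{theorem}

\begin{remark}
The last assertion appears to be new even for $P=xy$, where it is optimal up to the constant. We do not know whether \eqref{eq:opt} holds in $\F_p$ down to $|A|=p^{1/2}$. The number $1/300$ has not been optimized, and for much smaller sets the bounds of \cite{Lewko,Yao2} are stronger for the polynomials that they cover.
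\end{remark}

Theorem \ref{thm:1} follows by Elekes' counting argument \cite{Elekes} from a square-root bound for the norms of certain matrices. Fourth moment arguments, as in \cite{Tao,Yao1}, lose a power of $q$ in such bounds. We control all moments instead, by an induction modelled on the use of semiperverse sheaves in \cite{KL}. Theorem \ref{thm:2} rests on the incidence theorem of the preprint \cite{Le} (for $P=xy$, that of \cite{Lewko} suffices) and on the third energy method of \cite{SS,LR}. That method does not preserve the main term $\sqrt{p|A|}$, so we use it only to build a pseudorandom majorant of $A$. We then recover the main term by a restriction argument, in the spirit of \cite{MT,Green} and of densification \cite{CFZ}.

\section{Degeneracy and spectral gaps}

Let $\Fb$ be the algebraic closure of $\F_q$. We say that $P$ {\it slides in $x$} if there is $Q\in\Fb[z]$ such that, for infinitely many $c\in\Fb$, we have $P(z+d,c)=Q(z)$ for some $d=d(c)\in\Fb$. Sliding in $y$ is defined symmetrically. A non-degenerate $P$ depends on both variables. If $P$ has degree $k$ and depends on $x$, then $P(x,c)$ is constant for at most $k$ values of $c$.

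\begin{lemma}\label{lem:slide}
A non-degenerate polynomial cannot slide in both variables.
\end{lemma}

\begin{proof}
Suppose that $P$ does. The pairs $(d,c)$ with $P(z+d,c)=Q(z)$ form an algebraic set, which contains an irreducible curve $C$ other than a horizontal line. The polynomial $Q$ is not constant, and $P=Q(d)$ on $C+(d,0)$ for every $d$.

Suppose that $P=t$ on an irreducible curve $C'$ which is not a horizontal line. All but finitely many points of $C'$ lie on translates $C+(d,0)$, necessarily with $Q(d)=t$. There are finitely many such $d$, so $C'$ is a horizontal translate of $C$.

Since $P$ slides in $y$, there is an irreducible curve such that $P$ is constant on each of its vertical translates. These are not horizontal lines, as $P$ depends on $x$, so they are all horizontal translates of $C$. Hence for every $e\in\Fb$ some translation $(d,e)$ preserves $C$. It also preserves $P$, because the curves $C+(d,0)$ cover a dense set.

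The translations preserving $P$ therefore form a one-dimensional algebraic group defined over $\F_q$. Its identity component $\Gamma$ is the zero set of an absolutely irreducible $L\in\F_q[x,y]$. For $w\in\Gamma$, the polynomials $L(z+w)$ and $L(z)$ have the same zeros and the same leading form, so they are equal. Thus, for fixed $z\in\Fb^2$, the polynomial $L(z+w)-L(z)$ in $w$ is divisible by $L(w)$. It has the same leading form, so it equals $L(w)$, and $L$ is additive. Finally $P-P(0,0)=LP_1$, where $P_1$ is again $\Gamma$-invariant. By induction on the degree, $P$ is a polynomial in $L$, a contradiction.
\end{proof}

Let $\psi(z):=\exp(\frac{2\pi i}p\operatorname{Trace}z)$. For $\xi\in\F_q$, define a $q$ by $q$ matrix by
$$M_\xi(c,t):=\sum_{x\in\F_q,\ P(x,c)=t}\psi(\xi x).$$
The main ingredient of Theorem \ref{thm:1} is the following bound for its operator norm.

\begin{theorem}\label{thm:gap}
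Suppose that $P$ has degree $k$, depends on $x$ and does not slide in $x$. There is a set $\Xi\subset\F_q$ with $|\Xi|\le2k^2$, and with $\Xi=\{0\}$ if $p>k$, such that
$$\|M_\xi\|\le(k+3)^2\sqrt q\qquad\text{for all }\xi\notin\Xi.$$
\end{theorem}

We postpone the proof to Section \ref{sec:last}.

\section{Incidences over prime fields}

For a function $F$ on a finite abelian group $G$, let $\widehat F(\chi):=\sum_xF(x)\overline{\chi(x)}$ and $\|F\|_*:=|G|^{-1}\sum_\chi|\widehat F(\chi)|$. Then $\|F\|_\infty\le\|F\|_*$ and $\|FF'\|_*\le\|F\|_*\|F'\|_*$. Convolutions and the norms $\|F\|_j$ refer to counting measure. For real $F$ put $r_F(d):=\sum_xF(x+d)F(x)$. For a set $X$ put $r_X:=r_{1_X}$ and $E_j(X):=\sum_dr_X(d)^j$.

In this section $q=p>k$, and implied constants may depend on $k$. We use the following result \cite[Theorem 1.1]{Le}.

\begin{theorem}\label{thm:le}
Consider a bipartite graph between subsets of $\F_p^2$ of sizes $m$ and $n$, in which adjacency is a Boolean combination of at most $t$ polynomial equations of degree at most $t$ in the four coordinates. If the graph contains no $K_{s,s}$, then it has $O_{s,t}((mn)^{2/3}+m+n+mn/p)$ edges.
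\end{theorem}

Let $G$ be the additive or the multiplicative group of $\F_p$. We write it additively in both cases, and in the second case we extend functions on $G$ by zero to $\F_p$. Call $f\in\F_p[z]$ {\it curved} if $2\le\deg f\le k$ in the first case, or $1\le\deg f\le k$ in the second.

\begin{lemma}\label{lem:curved}
Let $f$ be curved. For $B,C\subset\F_p$ and $B',C'\subset G$, with $m=|B||B'|$ and $n=|C||C'|$,
\begin{equation}\label{eq:inc}
\sum_x(1_B*1_C)(x)\,(1_{B'}*1_{C'})(f(x))\ll(mn)^{2/3}+m+n+\frac{mn}p.
\end{equation}
For any functions $F_1$ on $\F_p$ and $F$ on $G$,
\begin{equation}\label{eq:weil}
\Big|\sum_xF_1(x)F(f(x))-\frac1p\sum_xF_1(x)\sum_xF(f(x))\Big|\le k\sqrt p\,\|F_1\|_*\|F\|_*.
\end{equation}
\end{lemma}

\begin{proof}
Join $(b,b')$ to $(c,c')$ if $f(b+c)=b'+c'$ in $G$. A common neighbor of two distinct vertices $(b_1,b_1')$, $(b_2,b_2')$ is determined by $c$. It satisfies the field equation $f(b_1+c)-f(b_2+c)=b_1'-b_2'$ in the first case and $b_2'f(b_1+c)=b_1'f(b_2+c)$ in the second. Since $f$ is curved and $p>k$, this is not an identity in $c$. So there are at most $k$ common neighbors, and Theorem \ref{thm:le} gives \eqref{eq:inc}.

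For \eqref{eq:weil}, expand $F_1$ and $F$ in characters and use Weil's bound $|\sum_x\psi(\xi x)\chi(f(x))|\le k\sqrt p$, valid for $\xi\ne0$ and every character $\chi$ of $G$.
\end{proof}

The next lemma is a prime field version of the Elekes--R\'onyai theorem \cite{ER}, with the exponent of Raz, Sharir and Solymosi \cite{RSS}.

\begin{lemma}\label{lem:er}
Let $p$ be large in terms of $k$, and let $P\in\F_p[x,y]$ have degree $k$ and depend on both variables. Then either $|P(A)|\gg\min\{|A|^{4/3},p\}$ for all $A\subset\F_p$, or $P$ has one of the forms $Q(u(x)+v(y))$, $Q(u(x)v(y))$, where $Q$ is a polynomial and $u,v\in\F_p[z]$.
\end{lemma}

\begin{proof}
Put $\theta:=P_{xy}/(P_xP_y)$, $\omega:=P_x/P_y$ and $J:=\theta_xP_y-\theta_yP_x$. A direct computation gives $J=\partial_x(\omega_y/\omega)$.

Suppose first that $J=0$. In characteristic zero this implies $\omega(a,c)\omega(b,d)=\omega(a,d)\omega(b,c)$, which says that the map
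$$(a,b,c,d)\mapsto(P(a,c),P(a,d),P(b,c),P(b,d))$$
has zero Jacobian, and so is not dominant. By \cite[Theorem 41]{Tao}, over an algebraically closed field of characteristic zero, a polynomial for which this map is not dominant has one of the two stated forms. For fixed $k$, the implication from $J=0$ to these forms is a first-order statement, so it holds over $\Fb$ for large $p$. Normalize $u$ to be monic, and require $u(0)=v(0)=0$ in the first form and $v$ monic in the second. Now $\omega$ equals $u'(x)/v'(y)$ or $(u'/u)(x)/(v'/v)(y)$. Since $p>k$, the polynomials $u,v$ are determined by $\omega$ and their degrees. They are therefore fixed by Frobenius and lie in $\F_p[z]$.

Now suppose that $J\ne0$. We may assume that $N:=|A|$ is large. Let $\Omega\subset\Fb^2$ be the set where $P_x,P_y$ and $J$ are non-zero, so that $|\Omega\cap A^2|\ge N^2/2$. We count pairs $z=(a,b)$, $z'=(a',b')$ in $\Omega\cap A^2$ with $P(z)=P(z')$. The map $(P,\theta)$ has non-zero Jacobian on $\Omega$, so its fibres there have size $O(1)$ by B\'ezout's theorem. Hence $O(N^2)$ of the pairs have $\theta(z)=\theta(z')$. Regard each of the other pairs as an edge from $(a,a')$ to $(b,b')$.

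We claim that this graph has no complete subgraph $\mathcal X\times\mathcal Y$ with both sides larger than $k^2$. Given one, let $Y$ be the set of $(b,b')\in\Fb^2$ such that $P(a,b)=P(a',b')$ for all $(a,a')\in\mathcal X$. Let $X$ be the set of $(a,a')\in\Fb^2$ such that this holds for all $(b,b')\in Y$. Both sets are cut out by polynomials of degree at most $k$, so each has at most $k^2$ isolated points. Thus some edge lies on a product $C_1\times C_2\subset X\times Y$ of irreducible curves. The open conditions $z,z'\in\Omega$, $\theta(z)\ne\theta(z')$ then hold at a smooth point of $C_1\times C_2$. Differentiating there along non-zero tangent vectors $(\dot a,\dot a')$, $(\dot b,\dot b')$ gives
$$P_x(z)\dot a=P_x(z')\dot a',\quad P_y(z)\dot b=P_y(z')\dot b',\quad P_{xy}(z)\dot a\dot b=P_{xy}(z')\dot a'\dot b'.$$
The first two equations show that $\dot a,\dot a',\dot b,\dot b'$ are non-zero. Dividing the third by their product gives $\theta(z)=\theta(z')$, a contradiction.

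By Theorem \ref{thm:le}, the total number of pairs is $O(N^{8/3}+N^4/p)$. The lemma follows by Cauchy--Schwarz.
\end{proof}

\section{Higher energies and majorants}

If $|X|=|Y|=N$, $X+Y\subset T$ and $|T|\le KN$, then $F=N^{-1}1_T*1_{-Y}$ satisfies
\begin{equation}\label{eq:trivial}
F\ge1_X,\qquad\|F\|_1\le KN,\qquad\|F\|_*\le\sqrt K.
\end{equation}
When the third energies are close to their minimum, there is a much smoother majorant whose mass is only slightly larger.

\begin{lemma}[Majorant lemma]\label{lem:maj}
Let $X,Y,T$ be subsets of a finite abelian group as above, with $E_3(X),E_3(Y)\le RN^4/K^2$. There is a function $\phi\ge0$ such that $V:=\phi*1_{-T}$ is at least $1$ at $3N/4$ or more points of $X$, and
$$\|\phi\|_1,\ \|V\|_*\ll R^2,\qquad\|\phi\|_\infty,\ \|\phi\|_2^2\ll\frac{R^2}{KN},\qquad\|V\|_1,\ \|V\|_2^2\ll R^2KN.$$
\end{lemma}

\begin{proof}
We first show, following \cite{SS,LR}, that every $X'\subset X$ with $|X'|\ge N/8$ satisfies
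\begin{equation}\label{eq:ss}
\|1_{X'}*1_T\|_2^2=\sum r_{X'}r_T\gg KN^3/R^2.
\end{equation}
Let $c(s,s')$ be the number of $y\in Y$ with $s-y,s'-y\in X'$. This function is supported on $T^2$, and its sum over $s-s'=d$ is $Nr_{X'}(d)$. Also $\sum c^2=\sum r_Yr_{X'}^2\le RN^4/K^2$ by H\"older's inequality. Applying Cauchy--Schwarz to $\sum c(s,s')r_{X'}(s-s')^{1/2}$, we get
$$N^2\Big(\sum r_{X'}^{3/2}\Big)^2\le\frac{RN^4}{K^2}\sum r_{X'}r_T.$$
On the other hand, $N^3/K\ll\sum r_{X'}r_Y\le(\sum r_{X'}^{3/2})^{2/3}E_3(Y)^{1/3}$. So $(\sum r_{X'}^{3/2})^2\gg N^5/(KR)$, and \eqref{eq:ss} follows.

Among all $w:X\to[0,1]$ with $\sum w=N/4$, choose one which minimizes
$$\cE:=\|w*1_T\|_2^2=\sum_xw(x)(w*r_T)(x).$$
We have $w\ge1/8$ at $N/8$ or more points, so $\cE\gg KN^3/R^2$. If $x,x'\in X$ satisfy $w(x)<1$ and $w(x')>0$, then $(w*r_T)(x)\ge(w*r_T)(x')$, since otherwise moving a little mass from $x'$ to $x$ would decrease $\cE$. Averaging over $x'$ with weight $w$, we find that $(w*r_T)(x)\ge4\cE/N$ whenever $w(x)<1$. There are at least $3N/4$ such $x$.

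Set $\phi:=\frac N{4\cE}\,w*1_T$, so that $V=\frac N{4\cE}\,w*r_T$. Then $\|\phi\|_1$ and $\|V\|_*$ are at most $N^2|T|/\cE$, while $\|\phi\|_\infty$ and $\|\phi\|_2^2$ are at most $N^2/\cE$. Finally, $\|V\|_j\le|T|\|\phi\|_j$ for $j=1,2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $N=|A|$, $S=A+A$ and $T=P(A)$. The estimate is trivial for $N<2k$. By Lemma \ref{lem:slide}, after exchanging the variables if necessary, $P$ does not slide in $x$. Let $C$ be the set of $c\in A$ for which $P(x,c)$ is not constant, so that $|C|\ge N/2$. Let $F(x)$ be the number of $c\in C$ with $P(x,c)\in T$. The sum
$$\sum_xF(x)\psi(\xi x)=\sum_{c\in C,\,t\in T}M_\xi(c,t)$$
has modulus at most $k|C||T|$ for all $\xi$. By Theorem \ref{thm:gap}, it has modulus at most $(k+3)^2\sqrt{q|C||T|}$ for $\xi\notin\Xi$. On $A$ we have $F=|C|$ and $1_S*1_{-A}=N$. Fourier inversion, Cauchy--Schwarz and Parseval's identity now give
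$$N^2|C|\le\sum_x(1_S*1_{-A})(x)F(x)\le\frac{k|\Xi|}q|S||T|N|C|+(k+3)^2\sqrt{q|S||T|N|C|}.$$
One of the last two terms is at least $N^2|C|/2$, and $k|\Xi|\le2\kappa$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Implied constants may depend on $k$. We may assume that $|A|$, and hence $p$, is large, and $o(1)$ refers to $|A|\to\infty$. By Lemma \ref{lem:er} we may assume that $P=Q(u(x)+v(y))$ or $P=Q(u(x)v(y))$. Let $G$ be the corresponding group. As $P$ is non-degenerate, one of $u,v$ is curved, say $v$. Passing to a subset of proportional size, we may assume that $u$ and $v$ are injective and non-zero on $A$. Put
$$N=|A|,\quad S=A+A,\quad X=v(A),\quad Y=u(A),\quad T=X+Y\subset G.$$
Then $|T|\le k|P(A)|$. Let $\varepsilon:=1/(64k)$ and
$$K:=\min\{N^{19/75},(\varepsilon p/N)^{1/2}\}.$$
If $K<N^{1/4}$, then $N^{3/2}>\varepsilon p$, and Theorem \ref{thm:1} gives the result. So let $K\ge N^{1/4}$. As $19/75=1/4+1/300$, it suffices to derive a contradiction from $|S|,|T|\le KN$. Set $R:=K^4N^{-1}\log N$. Then $1\le R\le4K^{1/19}\log K$, and we shall use repeatedly that
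\begin{equation}\label{eq:par}
K^4\le RN,\qquad R^{18}=o(K),\qquad K^2N\le\varepsilon p.
\end{equation}

{\it Step 1: third energies.} Let $1\le\tau\le N$ and $D=\{d\mid r_A(d)\ge\tau\}$. The sum of $1_D*1_A$ over $A$ is at least $\tau|D|$, and $1_T*1_{-Y}=N$ on $X$. By \eqref{eq:inc},
$$N\tau|D|\ll(KN^3|D|)^{2/3}+KN|D|+N^2+KN^3|D|/p.$$
If $\tau$ exceeds a large constant times $N/K$, the second and fourth terms can be absorbed in the left side, and we get $|D|\ll K^2N^3/\tau^3$. Summing over dyadic $\tau$,
$$E_3(A)\ll N^4/K^2+K^2N^3\log N\ll RN^4/K^2.$$
The same argument bounds $E_3(X)$: use $1_S*1_{-A}$ and $1_D*1_X$ in \eqref{eq:inc}, where $D$ is a level set of $r_X$. It also bounds $E_3(Y)$ if $u$ is curved. If $u$ is not curved, then $E_3(Y)=E_3(A)$.

{\it Step 2: majorants.} Apply Lemma \ref{lem:maj}, with $O(R)$ in place of $R$, to $(X,Y,T)$ to get $V=\phi*1_{-T}$. Apply it to $(A,A,S)$ to get a function $W$ on $\F_p$ with the same bounds as $V$. Put $\nu:=V\circ v$, so that $\|\nu\|_1,\|\nu\|_2^2\ll R^2KN$. The set
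$$A_1:=\{x\in A\mid W(x)\ge1,\ \nu(x)\ge1\}$$
has at least $N/2$ elements. Hence
\begin{equation}\label{eq:lower}
E_2(A_1)\ge|A_1|^4/|S|\ge N^3/(16K).
\end{equation}
We shall contradict this inequality.

Write $\phi=\int_0^{\|\phi\|_\infty}1_{B_t}\,dt$, where $B_t=\{\phi>t\}$. Since $|B_t|\le\min\{\|\phi\|_1/t,\|\phi\|_2^2/t^2\}$, we have $\int|B_t|^{2/3}dt\ll(\|\phi\|_1\|\phi\|_2^2)^{1/3}$. Integrating \eqref{eq:inc} with $B'=B_t$ and $C'=-T$ gives
\begin{multline}\label{eq:nu}
\sum_x(1_B*1_C)(x)\nu(x)\\ \ll(|B||C|)^{2/3}(R^4KN)^{1/3}+R^2(|B|+|C|)+R^2KN|B||C|/p.
\end{multline}

We use this twice. For $B=S$ and $C=-A$, the left side is at least $N^2/2$. The first term on the right is at most $N^2(R^5/K)^{1/3}=o(N^2)$, and the second is also $o(N^2)$. Therefore
\begin{equation}\label{eq:p}
p\ll R^2K^2N.
\end{equation}
For $B=\{d\mid r_{A_1}(d)\ge\tau\}$ and $C=A_1$, the left side is at least $\tau|B|$. Let $\tau_0$ be a large constant times $R^2N/K$. As in Step 1, we get $|B|\ll R^4KN^3/\tau^3$ for $\tau_0\le\tau\le N$. Thus
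\begin{equation}\label{eq:e4}
E_4(A_1)\ll\tau_0E_3(A)+R^4KN^4\ll R^5N^5/K^3.
\end{equation}

{\it Step 3: pseudorandomness.} Let $\beta:=p^{-1}\sum\nu\ll R^2KN/p$ and $\mu:=W(\nu-\beta)$, so that
$$1_{A_1}\le W\nu=\beta W+\mu.$$
By \eqref{eq:weil} with $F_1(x)=W(x)\psi(-\xi x)$ and $F=V$, we have $\|\widehat\mu\|_\infty\ll R^4\sqrt p$. Next, $\mu^2\le W^2\nu^2+\beta^2W^2$ and $\beta^2\le\|\nu\|_2^2/p$. So \eqref{eq:weil} with $F_1=W^2$ and $F=V^2$ gives
$$\|\mu\|_2^2\ll p^{-1}\|W\|_2^2\|\nu\|_2^2+R^8\sqrt p\ll R^4K^2N^2/p.$$
In the last step we used $R^4p^{3/2}/(KN)^2\ll R^7KN^{-1/2}=o(1)$, which follows from \eqref{eq:p} and \eqref{eq:par}. Hence
$$\|r_\mu\|_2^2\le\|\widehat\mu\|_\infty^2\|\mu\|_2^2\ll R^{12}K^2N^2\le R^{13}N^3/K^2.$$
By Cauchy--Schwarz and \eqref{eq:e4},
\begin{equation}\label{eq:sigma}
\Sigma:=\sum_dr_\mu(d)r_{A_1}(d)^2\ll R^9N^4K^{-5/2}=o(N^4/K^2).
\end{equation}

{\it Step 4: small Fourier coefficients.} Let $a:=1_{A_1}$, and define $\lambda>0$ by $\lambda^2=2kN\sqrt{pK}$. Split $E_2(A_1)=p^{-1}\sum|\widehat a|^4$ as $E'+E''$, where $E'$ comes from the frequencies with $|\widehat a|<\lambda$. Define a real function $g$ by $\widehat g=|\widehat a|^2$ at these frequencies and $\widehat g=0$ elsewhere. Then $E'=\|g\|_2^2=\sum_{x\in A_1}(g*a)(x)$, so
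$$(E')^2\le N\beta\sum W(g*a)^2+N\sum\mu\,(g*a)^2.$$
The first sum is at most $\|W\|_\infty\lambda^2E'$. The second equals $\sum_{s,t}g(s)g(t)c(s,t)$, where $c(s,t):=\sum_x\mu(x)a(x-s)a(x-t)$. Expanding the square shows that $\sum c^2=\Sigma$, so the second sum is at most $E'\sqrt\Sigma$. By \eqref{eq:par},
$$N\beta\|W\|_\infty\lambda^2\ll R^4K^{3/2}N^3p^{-1/2}\le R^4K^{1/2}N^{5/2}\le(R^9/K)^{1/2}N^3/K.$$
Together with \eqref{eq:sigma}, this gives $E'=o(N^3/K)$.

{\it Step 5: large Fourier coefficients.} Here no power of $R$ may be lost, so we run the Stein--Tomas argument with the majorant $F$ of \eqref{eq:trivial}. Define a real function $h$ by $\widehat h=\widehat a$ where $|\widehat a|\ge\lambda$ and $\widehat h=0$ elsewhere. Let $m:=\|h\|_2^2=\sum_{x\in A_1}h(x)$. Then $\|h\|_*\le m/\lambda$. By Cauchy--Schwarz and \eqref{eq:weil},
$$m^2\le N\sum_xh(x)^2F(v(x))\le\frac{kKN^2}p\,m+kN\sqrt{pK}\,\frac{m^2}{\lambda^2}=\frac{kKN^2}p\,m+\frac{m^2}2.$$
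Hence $E''\le N^2m\le2kKN^4/p\le N^3/(32K)$. With Step 4, this contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:last}

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbf Q}_\ell\cong\mathbf C$. Let $\cL_\varphi$ be the Artin--Schreier sheaf with trace function $\psi(\varphi)$. We need the following combination of Grothendieck's trace formula, Deligne's theorem \cite[3.3.1]{Deligne} and Katz's bound for Betti numbers \cite[Theorem 12]{Katz}.

\begin{theorem}\label{thm:dk}
Let $X\subset\A^n$ be defined over $\F_q$ by $r$ equations of degree at most $k$, and let $\varphi$ be a linear form over $\F_q$. Then $\sum_i\dim H^i_c(X_{\Fb},\cL_\varphi)\le3(k+3)^{n+r}$. If these groups vanish for $i>j$, then
$$\Big|\sum_{z\in X(\F_q)}\psi(\varphi(z))\Big|\le3(k+3)^{n+r}q^{j/2}.$$
\end{theorem}

We now work over $\Fb$. Let $\pi(x,y):=y$, and let $(f,g)$ be either of the pairs $(P,\pi)$, $(\pi,P)$. An irreducible curve on which both maps are constant is a line $y=c$ with $P(x,c)$ constant, and there are finitely many of these. So the set $U$ of those $s$ for which $f$ has finite fibres on $g^{-1}(s)$ is cofinite. For $s,s'\in U$, with $z=(x,y)$ and $z'=(x',y')$, put
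$$Z_{s,s'}:=\{(z,z')\mid g(z)=s,\ g(z')=s',\ f(z)=f(z')\},\qquad h:=x-x'.$$
The set $Z_{s,s'}$ has dimension at most one. For an irreducible curve $Z\subset Z_{s,s'}$, define the additive group
$$H_Z:=\{\xi\in\F_q\mid \xi h=w^p-w\text{ for some }w\in\Fb(Z)\}.$$
It consists of those $\xi$ for which $\cL_{\xi h}$ is generically trivial on $Z$. Call $\xi\ne0$ {\it bad} for $(f,g)$ if there is a cofinite set $U_\xi\subset U$ such that, for all $s,s'\in U_\xi$, we have $\xi\in H_Z$ for some $Z\subset Z_{s,s'}$. Let $\Xi$ consist of $0$ and the elements which are bad for one of the two pairs. Note that $\Xi=-\Xi$.

\begin{lemma}
We have $|\Xi|\le2k^2$. If $p>k$, then $\Xi=\{0\}$.
\end{lemma}

\begin{proof}
Fix the pair $(f,g)$, and fix $s'\in U$ lying in $U_\xi$ for all bad $\xi$. We claim that there are only finitely many $s\in U$ for which $h$ takes a constant value $d_s$ on some curve in $Z_{s,s'}$. Suppose that there are infinitely many. If $g=\pi$, then $P(x+d_s,s)=P(x,s')$, so $P$ slides in $x$. If $g=P$, then there is a component $C$ of $P^{-1}(s')$ such that $P=s$ on $C+(d_s,0)$ for infinitely many $s$. These $d_s$ are distinct. For $(a,b),(a',b')\in C$, the polynomials $P(x+a,b)$ and $P(x+a',b')$ agree at all of them, and so are equal. As $C$ is not a horizontal line, $P$ again slides in $x$. This proves the claim.

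We can therefore choose $s$, lying in all the sets $U_\xi$, such that $h$ is non-constant on every irreducible curve $Z\subset Z_{s,s'}$. Each bad $\xi$ belongs to one of the groups $H_Z$. For $\xi\ne0$, the function $\xi h$ has a simple pole in the rational function field $\Fb(h)$, so it is not of the form $w^p-w$ there. By Artin--Schreier theory, $\Fb(Z)$ contains an extension of $\Fb(h)$ of degree $|H_Z|$. Hence
$$|H_Z|\le[\Fb(Z):\Fb(h)]\le\deg Z.$$
By B\'ezout's theorem, $\sum_Z\deg Z$ is at most $k$ if $g=\pi$, and at most $k^2$ if $g=P$. This gives the first assertion, and shows that there are no bad elements for $g=\pi$ when $p>k$.

It remains to treat $g=P$ with $p>k$. It is enough to show that $h$ has a pole on $Z$ of order prime to $p$. Take a place of $\Fb(Z)=\Fb(x,x',y)$ at which $h$ has a pole, and let $\varpi$ be a uniformizer of $\Fb(y)$ below it. The fields $\Fb(x,y)$ and $\Fb(x',y)$ have degree at most $k<p$ over $\Fb(y)$. Their completions are thus $\Fb((\varpi^{1/e}))$ and $\Fb((\varpi^{1/e'}))$ with $e,e'\le k$, and the completion of $\Fb(Z)$ is their compositum. On a plane curve of degree at most $k$, a coordinate has poles of order at most $k$. So every negative exponent of $\varpi$ in the expansion of $x$ or $x'$ is $-j/e$ or $-j/e'$, with $1\le j\le k$. The leading exponent of $h$ is one of these. Multiplying it by $\operatorname{lcm}(e,e')$ gives the valuation of $h$, which is therefore prime to $p$.
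\end{proof}

\begin{lemma}\label{lem:sheaf}
Let $\xi\notin\Xi$, let $\cL=\cL_{\xi x}$ on $\A^2$, and let $\cF$ be a constructible sheaf on $\A^1$. For either pair $(f,g)$, the sheaf $R^ig_!(f^*\cF\otimes\cL)$ vanishes for $i>2$ and has finite support for $i=2$. If $\cF$ has finite support, it vanishes for all $i\ge1$.
\end{lemma}

\begin{proof}
The fibres of $g$ are curves, which gives the vanishing for $i>2$. Each set $\{P=t,\ y=c\}$ is finite or is a horizontal line. On such a line $\cL$ has no cohomology, as $\xi\ne0$. This proves the last assertion.

By d\'evissage, it remains to treat $i=2$ when $\cF$ is the extension by zero of an irreducible lisse sheaf on a dense open set. Suppose that the support of $R^2g_!(f^*\cF\otimes\cL)$ is infinite. Being constructible, it is cofinite. Let $s\in U$ lie in the support, let $f_s$ be the restriction of $f$ to $g^{-1}(s)$, and put $\cG_s:=f_{s!}\cL$. Then $H^2_c(\A^1,\cF\otimes\cG_s)\ne0$.

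Recall that $H^2_c$ of a sheaf on $\A^1$ is the space of Galois coinvariants of its generic stalk. Generically, then, $\cF^\vee$ is a quotient of $\cG_s$. The generic stalk of $\cG_s$ is a sum of representations induced from characters of finite order. So it is semisimple, and its dual is the generic stalk of $f_{s!}\cL^{-1}$. For any two such points $s,s'$, the sheaves $\cG_s$ and $\cG_{s'}$ share a generic constituent, and the K\"unneth formula gives
$$H^2_c(Z_{s,s'},\cL_{\xi h})=H^2_c(\A^1,\cG_s\otimes f_{s'!}\cL^{-1})\ne0.$$
Thus $\cL_{\xi h}$ is generically trivial on some irreducible curve in $Z_{s,s'}$. This means that $\xi$ is bad, a contradiction.
\end{proof}

Fix $\xi\notin\Xi$. Say that a bounded constructible complex $\mathcal C$ on $\A^1$ has {\it type} $j$ if $\mathcal H^i\mathcal C=0$ for $i>j$ and $\mathcal H^j\mathcal C$ has finite support. For such a complex, Lemma \ref{lem:sheaf} shows that $R^ag_!(f^*\mathcal H^b\mathcal C\otimes\cL^{\pm1})$ vanishes for $a+b>j+1$ and has finite support for $a+b=j+1$. By the hypercohomology spectral sequence, the functors
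$$\Phi(\mathcal C):=R\pi_!(P^*\mathcal C\otimes\cL),\qquad\Psi(\mathcal C):=RP_!(\pi^*\mathcal C\otimes\cL^{-1})$$
send complexes of type $j$ to complexes of type $j+1$. The skyscraper sheaf $\delta_t$ at $t\in\F_q$ has type $0$, so $(\Psi\Phi)^m\delta_t$ has type $2m$.

By base change and the projection formula, the stalk of this complex at $t$ is $R\Gamma_c(X,\cL_\varphi)$. Here $\varphi=\xi\sum_{i=1}^m(x_i-x_i')$, and $X\subset\A^{3m}$ is defined by the $m+1$ equations
$$P(x_1,y_1)=t,\qquad P(x_i',y_i)=P(x_{i+1},y_{i+1})\quad(1\le i<m),\qquad P(x_m',y_m)=t.$$
Hence $H^i_c(X,\cL_\varphi)=0$ for $i>2m$. The sum of $\psi(\varphi)$ over $X(\F_q)$ is the $(t,t)$ entry of $(M_\xi^*M_\xi)^m$. Theorem \ref{thm:dk} now yields
$$\|M_\xi\|^{2m}\le\operatorname{tr}(M_\xi^*M_\xi)^m\le3(k+3)^{4m+1}q^{m+1}.$$
Taking $2m$-th roots and letting $m\to\infty$, we obtain $\|M_\xi\|\le(k+3)^2\sqrt q$. \qed

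\end{document}
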